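\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title{Ampleness, finite covers and Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on ampleness and finite covers. First, ample vector bundles on non-proper varieties need not come from proper ones. Over every field we construct an ample bundle which does not extend to a nef bundle on any compactification, even after a proper surjective pullback. Over a discretely valued field, the analogous failure occurs on a projective variety if and only if its dimension is at least two. Second, in every positive characteristic we construct simply connected, non-uniruled surfaces of general type with a bijective endomorphism of irrational dynamical degree, no iterate of which factors through Frobenius. We determine the ample cone in the plane of the two hyperplane classes, for these surfaces and for lifts of their equations. We also prove a sharp lower bound for the dynamical degree of endomorphisms of this kind.
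\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a variety over a field, not necessarily proper. Following Hartshorne \cite{Har}, one calls a vector bundle $E$ on $X$ \emph{ample} when $\cO_{\PP(E)}(1)$ is an ample line bundle.

Tensor products of ample bundles are ample. This is due to Hartshorne \cite{Har} in characteristic zero, to Barton \cite{Bar} for proper varieties in positive characteristic, and to Langer \cite{Lan} for arbitrary schemes. Barton works with degrees on complete curves and with Frobenius covers. Langer notes that the first tool is missing in the non-proper case, and he uses invariant theory instead. One may hope to restore it by compactifying, since an ample line bundle always has a power which extends to an ample line bundle on a compactification. Our first theorem shows that this fails in higher rank, even if arbitrary covers are allowed.

\begin{theorem}\label{A}
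Let $k$ be a field and let $n\ge2$. There exist a nonempty open subset $T\subset\mathbb A^1_k$ and an ample vector bundle $E$ of rank $n$ on $X=\PP^n\times T$ with the following property. If $g\colon Y\to X$ is a proper surjective morphism from a variety and $N$ is a nef vector bundle on a compactification of $Y$, then every homomorphism $N|_Y\to g^*E$ is zero. The same holds with $E$ replaced by $E^{\otimes m}$, $\Sym^mE$, $\Gamma^mE$ or $\bigwedge^mE$, for $1\le m<n$.
\end{theorem}

The range of $m$ is sharp, because $\det E$ is an ample line bundle and so becomes globally generated on a finite cover. The theorem follows from a more precise one, which also covers mixed characteristic.

\begin{theorem}\label{B}
Let $K$ be the fraction field of a discrete valuation ring and let $Y$ be a projective variety of dimension $n$ over $K$.
\begin{enumerate}
\item If $n\le1$, then every ample vector bundle on $Y$ has a nef model after pullback to a suitable finite cover.
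\item If $n\ge2$, then $Y$ carries an ample vector bundle $E$ of rank $n$ such that, for every surjective morphism $g\colon Z\to Y$ from a proper variety, no bundle with a nef model maps nontrivially to $g^*E$. The same holds for the powers of $E$ listed in Theorem~\ref{A}.
\end{enumerate}
\end{theorem}

A nef model is the non-Archimedean counterpart of a Griffiths semipositive metric. Thus (2) is an analogue of the recent counterexamples to Griffiths' conjecture over $\mathbb C$, due to Du and Xie \cite{DX} and to OpenAI \cite{OAI}.

Here is an outline of the proof. We degenerate a general Steiner bundle to a Schwarzenberger bundle \cite{Sch}. As in Gieseker's example \cite{Gie}, we then pull back by a map of large degree and twist by $\cO(-1)$. The general member stays ample, whereas on a cover the limit embeds in a sum of line bundles which are not pseudoeffective. The idea of using such a sum as a limit is taken from \cite{DX}, where the obstruction is analytic. Our obstruction is a maximum principle, which transports a map from a nef model to the limit.

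\medskip

Our second theme is that inseparable covers can nevertheless give new information about ampleness. Wehler \cite{Weh} studied K3 surfaces which are double planes in two ways. The two involutions generate an infinite group acting on the ample cone. A surface of general type has no such group of automorphisms. However, ampleness does not see purely inseparable maps, so it suffices that each involution exist on \emph{some} inseparable cover or quotient.

Let us call an endomorphism $\varphi$ of a smooth projective surface \emph{primitive} if it is bijective of degree $>1$ and no iterate of $\varphi$ has zero differential. The last condition says that no iterate factors through Frobenius. It excludes the maps obtained by composing an automorphism of an inseparable quotient with a large power of Frobenius. The \emph{dynamical degree} $\lambda(\varphi)$ is the spectral radius of $\varphi^*$ on numerical divisor classes.

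\begin{theorem}\label{C}
Let $q>1$ be a power of a prime $p$ and let $Q$ be a general form of bidegree $(2,2)$ over $\overline\FF_p$. Then
\[
X=\{x_0y_0^q+x_1y_1^q+x_2y_2^q=Q(x,y)=0\}\subset\PP^2\times\PP^2
\]
is a smooth, simply connected, non-uniruled surface with ample canonical bundle. If $Q$ has coefficients in $\FF_{q^m}$, then $X$ has a primitive endomorphism $\varphi$ with
\[
\deg\varphi=q^{2m},\qquad\lambda(\varphi)=\bigl(q+1+\sqrt{q^2+q+1}\,\bigr)^{2m}\notin\mathbb Q .
\]
For every curve $C\subset X$ the degrees of the curves $\varphi^j(C)$ tend to infinity. In particular, $\varphi$ has no periodic curves.
\end{theorem}

For $q=1$ the equations are Wehler's. For $q=p$ the first one defines a twisted flag variety of the kind used in \cite{LR}. The same symmetries determine which line bundles $\cO_X(a,b)$ are ample, and the answer persists for every lift of the equations to characteristic zero (Theorem~\ref{cone}).

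The only earlier primitive endomorphisms of surfaces of general type known to us are partial Frobenius maps, such as those on products of curves and on Shimura and shtuka surfaces. They satisfy $\lambda(\varphi)=\deg\varphi$. We show that this is the extremal case.

\begin{theorem}\label{D}
Let $\varphi$ be a primitive endomorphism of a smooth projective surface $X$ of general type over an algebraically closed field. Then
\[
\lambda(\varphi)\ge\deg\varphi,
\]
with equality if and only if $\lambda(\varphi)$ is rational. If equality holds, then $T_X$ is a direct sum of two line bundles outside a possibly empty $\varphi$-invariant union of curves with negative definite intersection matrix.
\end{theorem}

These results fall short of two natural goals. Theorem~\ref{A} closes one route to a numerical criterion for ampleness on non-proper schemes, but we do not supply another. The surfaces in Theorem~\ref{C} carry non-ample classes which are positive on every curve, but these classes are irrational. So we do not answer Keel's question \cite{Kee} whether a line bundle over $\overline\FF_p$ can behave in this way. Theorem~\ref{D} shows how special a surface must be for the method to give a rational class.

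\medskip

After the preliminaries of Section~1, we prove the maximum principle in Section~2 and Theorems~\ref{A} and~\ref{B} in Section~3. The remaining sections are independent of Sections~2 and~3. Section~4 computes the ample cones, Section~5 proves Theorem~\ref{C}, and Section~6 proves Theorem~\ref{D}.

\subsection*{Notation}

A variety is an integral separated scheme of finite type over a field, and curves are integral. A compactification of $Y$ is a proper variety containing $Y$ as an open subset. The bundle $\PP(E)$ parametrizes rank one quotients.

Let $R$ be a discrete valuation ring with fraction field $K$, and let $N$ be a vector bundle on a proper $K$-variety $Z$. A \emph{nef model} of $N$ consists of an integral proper $R$-scheme $\cZ$ with generic fiber $Z$ and a vector bundle $\cN$ on $\cZ$ which extends $N$ and is nef on the closed fiber.

In characteristic $p$, a superscript $(q)$ means that coefficients are raised to the power $q$. We write $x^q=(x_0^q:x_1^q:x_2^q)$. Endomorphisms are linear over the ground field.

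\section{Preliminaries}

\subsection{Ample and nef bundles}

We use the following standard facts. A line bundle on a proper scheme over a field is ample if and only if its pullback by a finite surjective map is ample. Ampleness is open in proper families \cite[Th\'eor\`eme 4.7.1]{EGA}. A nef bundle on a complete curve has no nonzero map to a line bundle of negative degree.

\begin{lemma}\label{gg}
A globally generated vector bundle on a projective $K$-variety $Z$ has a nef model.
\end{lemma}

\begin{proof}
Generating sections define a map from $Z$ to a Grassmannian $\mathrm{Gr}_K$. Choose an embedding $Z\subset\PP^M_K$, take the closure of $Z$ in $\PP^M_R\times_R\mathrm{Gr}_R$, and restrict the universal quotient bundle to it.
\end{proof}

The next lemma is known (cf.\ \cite{CF}), but we include a proof.

\begin{lemma}\label{curves}
An ample vector bundle $E$ on a smooth projective curve $C$ over an algebraically closed field becomes globally generated on a finite cover.
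\end{lemma}

\begin{proof}
In positive characteristic some Frobenius pullback of $E$ is globally generated \cite[Proposition 7.3]{Har}. In characteristic zero we may work over $\mathbb C$. An ample line bundle $M$ becomes globally generated after extracting $l$-th roots of two sections of $M^l$ without common zeros. So let $r=\operatorname{rk}E\ge2$. It suffices to write a finite pullback of $E$ as a quotient of a sum of ample line bundles.

The tautological class $\xi$ on $P=\PP(E^*)$ is not pseudoeffective. Indeed, fix $y\in C$ and $c>0$ such that $\xi+cP_y$ is ample, and choose $m>0$ such that $\Sym^mE(-(c+1)y)$ is globally generated. If $\xi$ were pseudoeffective, then $m\xi+cP_y$ would be big. For some $l>0$ we would obtain a nonzero map from the globally generated bundle $\Sym^{lm}E(-l(c+1)y)$ to $\cO_C(-ly)$, which is absurd.

By \cite[Theorem 2.2]{BDPP} there are therefore a smooth modification $P'\to P$ and very ample divisors $A_1,\dots,A_{r-1}$ on $P'$ with $\xi\cdot A_1\cdots A_{r-1}<0$. A general complete intersection curve of this type dominates $C$. On it, $\cO(-\xi)$ is a line subbundle of $E$ of positive degree.

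For any $y\in C$, such curves meet the strict transform of $P_y$ in a dense set of points. So we can choose $r$ of them, with points over $y$ whose lines span $E_y$. Let $C'\to C$ be a Galois cover dominating these $r$ curves, and pull back the line subbundles along all $C$-morphisms from $C'$ to them. The resulting subbundles generate $E$ at every point over $y$, hence over a neighbourhood of $y$. Finitely many such neighbourhoods cover $C$, and we pass to a common cover.
\end{proof}

\subsection{Double planes}

\begin{lemma}\label{double}
Let $\pi\colon Z\to\PP^2$ be finite and flat of degree two, and put $h=\pi^*\cO(1)$. There is an involution $\iota$ of $Z$ over $\PP^2$, exchanging the points of every fiber which has two points, such that
\[
\iota^*M\sim(M\cdot h)\,h-M
\]
for every line bundle $M$ on $Z$.
\end{lemma}

\begin{proof}
The map $a\mapsto\operatorname{Tr}(a)-a$ is an algebra involution $\iota^*$ of $\pi_*\cO_Z$, and $a\cdot\iota^*a=\operatorname{Nm}(a)$. Since $M$ is trivial locally over $\PP^2$, we get $M\otimes\iota^*M\simeq\pi^*\operatorname{Nm}(M)$. Write $\operatorname{Nm}(M)=\cO(c)$. Intersecting with $h$ gives $2M\cdot h=2c$.
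\end{proof}

\subsection{Quotients by foliations}

Let $Y$ be a normal surface over an algebraically closed field $k$ of characteristic $p$. A subfield $L\subset k(Y)$ of index $p$ containing $k(Y)^p$ defines a finite map $\rho\colon Y\to Y_L$ to a normal surface. It also defines the saturated rank one subsheaf $\cF\subset T_Y$ of derivations killing $L$, and $\cF$ determines $L$. The formula of Rudakov and Shafarevich \cite{RS} (see also \cite{Eke}), applied in codimension one, reads
\[
\rho^*K_{Y_L}\sim K_Y-(p-1)\,c_1(\cF).
\]

\begin{lemma}\label{tangency}
Let $L_1\ne L_2$ be two such subfields, and let $T\ge0$ be the divisor of the determinant of $\cF_1\oplus\cF_2\to T_Y$. Then
\[
\rho_1^*K_{Y_{L_1}}+\rho_2^*K_{Y_{L_2}}-(p+1)K_Y\sim(p-1)T .
\]
\end{lemma}

\begin{proof}
Add the two formulas and use $T\sim-K_Y-c_1(\cF_1)-c_1(\cF_2)$.
\end{proof}

\section{A maximum principle for nef models}

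In this section and the next, $R$ is a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $\kappa$. The following proof is a variant of that of the negativity lemma \cite[Lemma 3.39]{KM}.

\begin{proposition}\label{max}
Let $\cV$ be a vector bundle on $\PP^n_R$ and let $g\colon Z\to\PP^n_K$ be a surjective morphism from a proper variety. Suppose that $N$ has a nef model and that $u\colon N\to g^*\cV_K$ is nonzero. Then there exist a projective $\bar\kappa$-variety $Z_0$, a surjective morphism $g_0\colon Z_0\to\PP^n_{\bar\kappa}$ and a nonzero map
\[
N_0\otimes M\longrightarrow g_0^*\cV_{\bar\kappa},
\]
where $N_0$ is a nef vector bundle and $M$ is a line bundle, some positive power of which has a nonzero section.
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of the model.} Let $(\cZ,\cN)$ be a nef model. Passing to the closure of the graph, we may assume that $g$ extends to $\cZ\to\PP^n_R$. We may also assume that $R$ is complete. Indeed, choose a point of $\cZ\times_R\widehat R$ lying over the generic points of both $\cZ$ and $\PP^n_{\widehat R}$, and replace $\cZ$ by its closure. By Chow's lemma we may take $\cZ$ projective.

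After multiplication by a power of $t$, the map $u$ extends to $\cN\to g^*\cV$. Its entries generate a nonzero ideal. Replace $\cZ$ by the normalized blow-up of this ideal, so that the ideal becomes $\cO(-D)$ for an effective Cartier divisor $D$. Then $u$ induces a nowhere vanishing map $\cN(D)\to g^*\cV$, and $\cO(-D)$ is a quotient of $\cN\otimes g^*\cV^*$. Hence
\begin{equation}\label{neg}
D\cdot C\le0\quad\text{for every curve $C\subset\cZ_\kappa$ contracted by $g$.}
\end{equation}

\emph{Step 2: Choice of the component.} Let $c/b$, with $b>0$, be the minimum of $\ord_\Gamma(D)/\ord_\Gamma(t)$ over the components $\Gamma$ of $\cZ_\kappa$. As $\cZ$ is normal, $D'=bD-c\operatorname{div}(t)$ is an effective Cartier divisor. It is linearly equivalent to $bD$, and its support does not contain $\cZ_\kappa$.

Let $\cZ\xrightarrow{h}\mathcal P\to\PP^n_R$ be the Stein factorization of $g$. A fiber of $h$ over a closed point is either contained in $\Supp D'$ or disjoint from it. Otherwise, being connected and projective, it would contain a curve $C$ with $D'\cdot C>0$, contrary to \eqref{neg}. So the closed set $h(\Supp D')$ does not contain $\mathcal P_\kappa$, and it misses some generic point $\eta$ of $\mathcal P_\kappa$. By going-down, $\eta$ lies over the generic point of $\PP^n_\kappa$.

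A component $\Gamma$ of $\cZ_\kappa$ containing a point over $\eta$ thus maps onto $\PP^n_\kappa$ and is not contained in $\Supp D'$. Take for $Z_0$ a reduced irreducible component of $\Gamma_{\bar\kappa}$, and for $N_0$ and $M$ the pullbacks of $\cN$ and $\cO(D)$.
\end{proof}

\section{Ample bundles without nef models}

Fix $n\ge2$ and put $a=4n-3$. Let $V_j$ be the $R$-module of binary forms of degree $j$, and regard $\PP^n_R$ as the space of lines in $V_n$. A bilinear map $\mu\colon V_n\times V_{a-n}\to V_a$ defines a Steiner sheaf
\[
G_\mu=\operatorname{coker}\bigl(V_{a-n}\otimes\cO(-1)\longrightarrow V_a\otimes\cO\bigr).
\]
Let $\mu_0$ be multiplication of forms.

\begin{lemma}\label{steiner}
There is $\mu\equiv\mu_0\pmod t$ such that $G_\mu$ is a vector bundle of rank $n$ whose restriction to $\PP^n_K$ is ample.
\end{lemma}

\begin{proof}
If $\mu\equiv\mu_0$, then the displayed map is injective at every point of the closed fiber, hence at every point of $\PP^n_R$. So $G_\mu$ is locally free of rank $n$.

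Over $\overline K$, the generating sections give a morphism $\PP(G_\mu)\to\PP^a$. Its fiber over a linear form $\ell$ on $V_a$ is the projectivized left kernel of the bilinear form $\ell\circ\mu$. This fiber has positive dimension only if $\ell\circ\mu$ has rank at most $n-1$. For matrices of size $(n+1)\times(3n-2)$ this is a condition of codimension $2(2n-1)>a$. For fixed $\ell\ne0$ the map $\mu\mapsto\ell\circ\mu$ is linear and surjective. Hence for $\mu$ in a dense open set the morphism is finite, and $G_\mu$ is ample. Since $R$ is infinite, the maps congruent to $\mu_0$ are Zariski dense.
\end{proof}

Fix such a $\mu$ and write $G=G_\mu$. Let $f\colon\PP^n_R\to\PP^n_R$ raise the coordinates to the power $d$, and set
\[
\mathcal E=f^*G\otimes\cO(-1).
\]
Let $\xi$ and $H$ be the tautological and hyperplane classes on $\PP(G_K)$. The tautological class of $\mathcal E_K$ is a finite pullback of $\xi-H/d$. We fix $d$ so large that this class is ample.

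\begin{proof}[Proof of Theorem~\ref{B}]
For (1), only $n=1$ needs an argument. Apply Lemma~\ref{curves} to the normalization of a component of $(Y_{\overline K})_{\rm red}$, descend the cover to a finite extension of $K$, and use Lemma~\ref{gg}.

For (2), choose a finite surjective map $Y\to\PP^n_K$ and let $E$ be the pullback of $\mathcal E_K$. It is ample. Let $S$ be one of the functors $(-)^{\otimes m}$, $\Sym^m$, $\Gamma^m$, $\bigwedge^m$, with $1\le m<n$. Suppose that the assertion fails for $S(E)$. Then Proposition~\ref{max}, applied to $\cV=S(\mathcal E)$, gives a nonzero map
\[
N_0\otimes M\longrightarrow S(g_0^*\mathcal E_{\bar\kappa})
\]
on a projective variety $Z_0$ over $\bar\kappa$.

Let $s\colon(\PP^1)^n\to\PP^n$ send $n$ points to the form with these roots. This map is finite and surjective. Replacing $Z_0$ by a finite cover, we may assume that $f\circ g_0=s\circ\gamma$ for a surjective morphism $\gamma\colon Z_0\to(\PP^1)^n$. Let $A_i$ be the pullback to $Z_0$ of $\cO(1)$ from the $i$-th factor, and put $B=g_0^*\cO(1)$. Then $B^d\simeq A_1\otimes\dots\otimes A_n$.

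The fiber of $G_{\bar\kappa}$ at a form $v$ is $V_a/vV_{a-n}$. Evaluation at the roots of $v$ therefore gives a map
\[
g_0^*\mathcal E_{\bar\kappa}\longrightarrow\bigoplus_{i=1}^nA_i^{a}\otimes B^{-1}.
\]
By Lagrange interpolation it is an isomorphism where the roots are distinct. Applying $S$ and projecting to a suitable summand, we obtain a nonzero map
\[
u_0\colon N_0\otimes M\longrightarrow L:=(A_{i_1}\otimes\dots\otimes A_{i_m})^a\otimes B^{-m}.
\]
Since $m<n$, there is an index $j\notin\{i_1,\dots,i_m\}$.

Choose a closed point $z\in Z_0$ at which $\gamma$ is flat, $u_0$ does not vanish, and some section of a positive power of $M$ does not vanish. By flatness there is a curve $C\ni z$ mapping onto the line through $\gamma(z)$ along which only the $j$-th coordinate varies. Then $M\cdot C\ge0$, so $N_0\otimes M$ is nef on $C$. On the other hand,
\[
L\cdot C=-\frac md\,A_j\cdot C<0 .
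\]
Hence $u_0|_C=0$, which contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $R=k[t]_{(t)}$. The bundle $\mathcal E_K$ extends to a relatively ample bundle $E$ on $\PP^n\times T$ for some nonempty open $T\subset\mathbb A^1$. Since $T$ is affine, $E$ is ample.

Let $N$ be nef on a compactification $\overline Y$ of $Y$. The generic fiber $Y_K$ of $Y\to T$ is proper over $K$. Its closure in $\overline Y\times_k\Spec R$, with the pullback of $N$, is a nef model of $N|_{Y_K}$. By the preceding proof, all the homomorphisms in question vanish on $Y_K$. Hence they vanish on $Y$.
\end{proof}

\section{Ample cones of twisted Wehler surfaces}

Let $k$ be an algebraically closed field of characteristic $p$ and let $q=p^e>1$. The hypersurface
\[
W=\{x_0y_0^q+x_1y_1^q+x_2y_2^q=0\}\subset\PP^2\times\PP^2
\]
is a $\PP^1$-bundle over the second factor. The reduced fibers of both projections of $W$ are lines. Let $Q$ be a form of bidegree $(2,2)$ and put $X=W\cap\{Q=0\}$. We call $Q$ \emph{admissible} if both projections $X\to\PP^2$ are finite. A general $Q$ is admissible, because vanishing on a given fiber imposes three conditions and the fibers depend on two parameters.

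Assume that $Q$ is admissible, and let $h_1,h_2$ be the two hyperplane classes on $X$. Then
\begin{equation}\label{numbers}
h_1^2=2q,\qquad h_1\cdot h_2=2q+2,\qquad h_2^2=2 .
\end{equation}
So they span a plane $V$ of real numerical classes, of signature $(1,1)$. Set
\[
X'=\{x_0z_0+x_1z_1+x_2z_2=Q^{(q)}(x^q,z)=0\}\subset\PP^2\times\PP^2 .
\]
The $q$-th power Frobenius of $X$ factors into the finite bijective maps
\[
\rho\colon X\to X',\quad(x,y)\mapsto(x,y^q),\qquad
\rho'\colon X'\to X^{(q)},\quad(x,z)\mapsto(x^q,z).
\]

The second projection of $X$ and the first projection of $X'$ are finite of degree two. They are flat, since complete intersections are Cohen--Macaulay. Lemma~\ref{double} gives involutions $\iota$ of $X$ and $\iota'$ of $X'$.

The hyperplane classes of $X'$ satisfy $h_1'\cdot h_2'=2q+2$, $\rho^*h_1'=h_1$ and $\rho^*h_2'=qh_2$. Hence $\sigma=\iota^*$ and $\sigma'=\rho^*\iota'^*(\rho^*)^{-1}$ act on $V$ by
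\[
\sigma h_2=h_2,\quad\sigma h_1=(2q+2)h_2-h_1,\qquad
\sigma'h_1=h_1,\quad\sigma'h_2=\frac{2q+2}{q}\,h_1-h_2 .
\]
Both are isometries, and both preserve ampleness. The product $\tau=\sigma'\sigma$ has determinant $1$ and trace $4q+6+4/q$. Its eigenvalues are $\alpha^{\pm1}$, where
\begin{equation}\label{alpha}
q\alpha=\bigl(q+1+\sqrt{q^2+q+1}\,\bigr)^2 .
\end{equation}
The square root is irrational, as it lies strictly between $q$ and $q+1$.

\begin{lemma}\label{round}
A class $D\in V$ is ample if and only if $D^2>0$ and $D\cdot h_2>0$. The boundary rays of this cone are spanned by classes $\theta_\pm$ with $\tau\theta_\pm=\alpha^{\pm1}\theta_\pm$, and $\theta_\pm\cdot C>0$ for every curve $C\subset X$.
\end{lemma}

\begin{proof}
The eigenvectors of the isometry $\tau$ are isotropic. The class $h_2$ is ample, so $h_2=\theta_++\theta_-$ with nonzero eigenvectors $\theta_\pm$. The classes
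\[
\theta_\pm=\lim_{j\to\infty}\alpha^{-j}\tau^{\pm j}h_2
\]
are nef. The two inequalities describe the interior of the cone spanned by $\theta_\pm$. Every class in this interior is the sum of a nef class and a positive multiple of $h_2$, so it is ample. The converse is clear. Finally, the rays of $\theta_\pm$ are irrational. So $\theta_\pm\cdot C=0$ would force $h_1\cdot C=h_2\cdot C=0$.
\end{proof}

\begin{theorem}\label{cone}
Let $A$ be a noetherian local ring of residue characteristic $p$. Let $\mathcal X\subset\PP^2_A\times_A\PP^2_A$ be defined by forms of bidegrees $(1,q)$ and $(2,2)$ which reduce to $\sum x_iy_i^q$ and to an admissible form. Then on every fiber of $\mathcal X\to\Spec A$ the line bundle $\cO(a,b)$ is ample if and only if
\[
qa^2+2(q+1)ab+b^2>0\quad\text{and}\quad(q+1)a+b>0 .
\]
\end{theorem}

\begin{proof}
Finiteness of the projections is an open condition. So every fiber is a complete intersection surface satisfying \eqref{numbers}, and the inequalities are necessary. They are sufficient on the closed fiber by Lemma~\ref{round}, and on all fibers by openness of ampleness.
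\end{proof}

\begin{example}
For odd $p$ the form $Q_0=x_0^2y_1^2+x_1^2y_2^2+x_2^2y_0^2$ is admissible. Indeed, the conic $Q_0(-,y)$ is smooth unless a coordinate of $y$ vanishes, say $y_0=0$. If it then contains the line $y_1^qx_1+y_2^qx_2=0$, we must have $y_2=0$. But now the line is $x_1=0$ and the conic is $x_0^2=0$. The other projection is treated in the same way. Thus Theorem~\ref{cone} applies over $\mathbb Q$ to the surface $\sum x_iy_i^q=Q_0+pQ_1=0$, for every integral form $Q_1$ of bidegree $(2,2)$.
\end{example}

\section{Endomorphisms of twisted Wehler surfaces}

\begin{proof}[Proof of Theorem~\ref{C}]
We keep the notation of Section~4, with $k=\overline\FF_p$.

\medskip\noindent
\emph{Step 1: The surface.} For general $Q$ the surface $X$ is smooth and connected by Bertini's theorem. By adjunction $K_X=(q-1)h_2$, which is ample. Since $W$ is simply connected, so is $X$, by the Lefschetz theorem \cite[XII, Corollaire 3.5]{SGA2}.

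We also require the following condition.
\begin{itemize}
\item[$(*)$] Over some $y\in\PP^2$ there are two distinct points $(x,y),(\tilde x,y)\in X$, and the conics $Q(x,-)=0$ and $Q(\tilde x,-)=0$ are smooth and transverse at $y$.
\end{itemize}
For fixed $y$ this is an open condition on $Q$. To satisfy it, choose distinct points $(x,y),(\tilde x,y)\in W$, and linear forms $l,\tilde l$ such that $l$ vanishes at $\tilde x$ but not at $x$, and $\tilde l$ vanishes at $x$ but not at $\tilde x$. Put $Q=l^2c_1+\tilde l^2c_2+l\tilde lc_3$, where the conics $c_1,c_2$ meet transversally at $y$ and $c_3(y)\ne0$. Condition $(*)$ is also open in $y$, so it holds for general $y$.

\medskip\noindent
\emph{Step 2: $X$ is not uniruled.} We have $H^i(W,\cO_W)=0$ for $i>0$. The sheaf $\cO_W(-2,-2)$ has cohomology only in degree $3$, as its resolution on $\PP^2\times\PP^2$ shows. So every divisor $X\subset W$ cut out by a form $Q$, admissible or not, satisfies
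\[
H^0(\cO_X)=k,\qquad H^1(\cO_X)=0,\qquad H^2(\cO_X)=H^3(W,\cO_W(-2,-2)).
\]
Frobenius acts on the last space by $v\mapsto Q^{p-1}v^p$. Its nilpotency is therefore a closed condition on $Q$.

This condition fails for $Q=x_0x_2y_0y_2$. Indeed, on $\FF_q$-points the equation of $W$ becomes $\sum x_iy_i=0$. It has $(q^2+q+1)(q+1)$ solutions, and $Q$ is nonzero at $(q^2-q+1)(q-1)$ of them. Thus $\#X(\FF_q)\equiv2\pmod p$. By the trace formula \cite{Ful}, this number is congruent to $1$ plus the trace of the $q$-th power Frobenius on $H^2(\cO_X)$. So this trace equals $1$.

For general $Q$, the Artin--Schreier sequence now gives $H^2_{\text{\'et}}(X,\FF_p)\ne0$, while $H^1_{\text{\'et}}(X,\FF_p)$ and $H^3_{\text{\'et}}(X,\FF_p)$ vanish. It follows that $H^2_{\text{\'et}}(X,\mathbb Q_p)\ne0$, so the slope $0$ occurs in $H^2_{\rm cris}(X)_{\mathbb Q}$ \cite[II, \S5]{Ill}. If $X$ were uniruled, this space would embed in the second crystalline cohomology of a birationally ruled surface. The latter is spanned by divisor classes, which have slope $1$. Hence $X$ is not uniruled.

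\medskip\noindent
\emph{Step 3: The endomorphism.} Put
\[
\psi=\iota^{(q)}\circ\rho'\circ\iota'\circ\rho\colon X\longrightarrow X^{(q)} .
\]
This map is bijective of degree $q^2$. As $\rho^*\rho'^*$ is multiplication by $q$, it acts on the hyperplane classes as $q\tau$. Since $X^{(q^m)}=X$, the composition
\[
\varphi=\psi^{(q^{m-1})}\circ\dots\circ\psi^{(q)}\circ\psi
\]
is a bijective endomorphism of degree $q^{2m}$, and $\varphi^*=(q\tau)^m$ on $V$. The map $q^{-m}\varphi^*$ is an isometry, and $V^\perp$ is negative definite by the Hodge index theorem. Hence $\lambda(\varphi)=(q\alpha)^m$, and \eqref{alpha} gives the stated value. It is irrational because it differs from its Galois conjugate.

Let $C$ be a curve and put $C_j=\varphi^j(C)$. By Lemma~\ref{round} and the projection formula,
\[
\frac{\theta_+\cdot C_j}{\theta_-\cdot C_j}=\alpha^{2mj}\,\frac{\theta_+\cdot C}{\theta_-\cdot C}.
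\]
So the pairs of positive integers $(h_1\cdot C_j,\,h_2\cdot C_j)$ are pairwise distinct, and the degrees of the $C_j$ tend to infinity.

\medskip\noindent
\emph{Step 4: Primitivity.} We work at general points. The scheme $X'$ is irreducible. A general fiber of its first projection has two points, since otherwise $\iota'$ would be the identity on $X'_{\rm red}$, whereas $\sigma'\ne1$. So this projection is generically \'etale. The same holds for the second projection of $X$, by $(*)$.

The kernel $\cF$ of $d\rho$ is given by $dx=0$. The differential of the equation of $W$ involves only $dx$. So $\cF$ is a line, and it projects onto the tangent line at $y$ to the conic $Q(x,-)=0$. By $(*)$ we have $\iota_*\cF\ne\cF$.

The kernel $\cG$ of $d\rho'$ is given by $dz=0$. The differential of $Q^{(q)}(x^q,z)$ involves only $dz$. So $\cG$ is a line, and it projects onto the direction at $x$ of the line $\sum z_ix_i=0$. The two points of $X'$ over $x$ give two different lines through $x$. Hence $\iota'_*\cG\ne\cG$.

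Both $\rho'\circ\rho$ and $\rho^{(q)}\circ\rho'$ are Frobenius maps. Therefore the image of $d\rho$ is $\cG$, and the image of $d\rho'$ is $\cF^{(q)}$. Every iterate of $\varphi$ is a composition of twists of $\rho,\iota',\rho',\iota$, in this cyclic order. In such a composition the image of each differential of rank one is moved, by the next involution, off the kernel of the next differential of rank one. Thus no iterate of $\varphi$ has zero differential.
\end{proof}

\section{A lower bound for the dynamical degree}

\begin{proof}[Proof of Theorem~\ref{D}]
The map $\varphi$ is finite and purely inseparable. So the characteristic $p$ is positive and $d=\deg\varphi=p^e$ with $e\ge1$.

\medskip\noindent
\emph{Step 1: The tower of quotients.} Put $L_0=k(X)$ and $L=(\varphi^j)^*L_0$ for some $j\ge1$. By primitivity $L\not\subset L_0^p$. Since $[L_0:L_0^p]=p^2$, we have $L_0=L\cdot L_0^p(z)$ for some $z$. Iterating this equality gives $L_0=L(z)$. The intermediate fields of this simple purely inseparable extension are the fields $L(z^{p^i})$. Letting $j$ vary, we obtain a chain
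\[
L_0\supset L_1\supset L_2\supset\cdots,\qquad[L_i:L_{i+1}]=p,\qquad L_{i+e}=\varphi^*L_i .
\]
The extension $L_i/L_{i+2}$ is simple, and $L_i/L_i^p$ is not. So $L_{i+2}$ and $L_i^p$ are distinct subfields of $L_{i+1}$. Both have index $p$ and contain $L_{i+1}^p$.

Let $X\to X_i$ be the finite map to the normal surface with function field $L_i$, and let $D_i$ be the pullback of $K_{X_i}$ to $X$. Then $D_0=K_X$ and $D_{i+e}\sim\varphi^*D_i$. The field $L_i^p$ corresponds to $X_i^{(p)}$, whose canonical class pulls back to $pD_i$. Lemma~\ref{tangency} on $X_{i+1}$ therefore gives
\[
D_{i+2}-(p+1)D_{i+1}+pD_i\sim(p-1)T_i,
\]
where $T_i\ge0$ is the pullback to $X$ of the divisor in that lemma. Now
\[
\frac{(s^e-p^e)(s^e-1)}{(s-p)(s-1)}=\sum_{i=0}^{2e-2}c_is^i
\]
with all $c_i>0$. Consequently
\begin{equation}\label{key}
(\varphi^*-d)(\varphi^*-1)K_X\sim T:=(p-1)\sum_{i=0}^{2e-2}c_iT_i\ge0 .
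\end{equation}

\medskip\noindent
\emph{Step 2: The inequality.} On numerical classes, $\varphi^*$ and $\varphi_*=d(\varphi^*)^{-1}$ are adjoint to each other. Both preserve the nef cone and have spectral radius $\lambda=\lambda(\varphi)$. By the Perron--Frobenius theorem for cones \cite{Bir}, there are nonzero nef classes $\theta_\pm$ with
\[
\varphi^*\theta_+=\lambda\theta_+,\qquad\varphi_*\theta_-=\lambda\theta_- .
\]
Then $\varphi_*\theta_+=(d/\lambda)\theta_+$, so $\lambda\ge\sqrt d>1$. Intersecting \eqref{key} with $\theta_-$, we get
\[
(\lambda-d)(\lambda-1)\,K_X\cdot\theta_-=T\cdot\theta_-\ge0 .
\]
Since $K_X$ is big, $K_X\cdot\theta_->0$. Hence $\lambda\ge d$. Both $\lambda$ and $d/\lambda$ are algebraic integers. If $\lambda$ is rational, then $d/\lambda$ is a positive integer, so $\lambda=d$.

\medskip\noindent
\emph{Step 3: The case of equality.} Suppose that $\lambda=d$. Then $\varphi_*\theta_-=d\theta_-$ and $\varphi_*\theta_+=\theta_+$, so \eqref{key} gives $T\cdot\theta_\pm=0$. The nef classes $\theta_\pm$ are not proportional, whence $(\theta_++\theta_-)^2>0$. By the Hodge index theorem, the curves orthogonal to both classes are finite in number and have negative definite intersection matrix. Their union $Z$ is $\varphi$-invariant and contains $\Supp T$.

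The map $X\to X_e$ is identified with $\varphi\colon X\to X$. So $T_{e-1}$ is the pullback by $\varphi$ of the degeneracy divisor of a map $\cF_1\oplus\cF_2\to T_X$. Here $\cF_1$ and $\cF_2$ are line bundles, because $X$ is a smooth surface. As $c_{e-1}>0$, this degeneracy divisor is supported on $Z$. Thus $T_X\simeq\cF_1\oplus\cF_2$ on $X\setminus Z$.
\end{proof}

The bound is attained by the product of Frobenius and the identity on $C\times C$, where $C$ is a smooth projective curve of genus at least two defined over $\FF_p$.

\end{document}
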